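\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Rear-View Mirrors and Bounded-Angle Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
How well can one approximate the shortest spanning tree of a planar point set in which the edges at each vertex fit in a wedge of angle $\alpha$? This NP-hard problem was introduced by Aschner and Katz~\cite{AK}. The best known ratios for $\alpha=\frac{\pi}{2}$, $\frac{2\pi}{3}$, and $\pi$ are $10$, $4$, and $2$, respectively. We give a deterministic polynomial-time approximation scheme for every $\alpha\ge\frac{\pi}{2}$.

The proof breaks an optimal tree into simple pieces and reconnects them through small hubs whose wedges cover the plane. The points for the first hubs come from a geometric lemma: if a path is long compared with its diameter, then at the end of one of its edges many vertices that are still to be visited lie behind us.
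\end{abstract}

\section{Antennas, Hubs, and Mirrors}

Suppose that you have bought directional antennas, each able to communicate within a wedge of angle $\alpha$, and that you must install one at every point of a given set $P$. Two antennas can be linked when each lies in the wedge of the other. You need a connected network, and you are billed for the total length of its links. How close to the smallest possible bill can you get in polynomial time?

Carmi, Katz, Lotker, and Ros\'en~\cite{CKLR} showed that a connected network exists whenever $\alpha\ge\frac{\pi}{3}$. Ackerman, Gelander, and Pinchasi~\cite{AGP} obtained one of a very simple form. From an extremal position of two supporting lines they find three antennas that are connected to each other and together cover $P$, and every other antenna just turns to one of the three. Aschner and Katz~\cite{AK} asked for the shortest network, called the $\alpha$-MST. They proved NP-hardness for $\alpha=\frac{2\pi}{3}$ and $\alpha=\pi$, and achieved the ratios $16$, $6$, and $2$ for $\alpha=\frac{\pi}{2}$, $\frac{2\pi}{3}$, and $\pi$. The ratio $6$ was lowered to $\frac{16}{3}$ by Biniaz, Bose, Lubiw, and Maheshwari~\cite{BBLM} and to $4$ by Ashur and Katz~\cite{AsK}. The ratio $16$ was lowered to $10$ by Biniaz, Daliri, and Moradpour~\cite{BDM}. For $\alpha\ge\frac{8\pi}{5}$ a minimum spanning tree of degree at most $5$ solves the problem. As far as we know, no approximation scheme was known for any smaller angle.

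In this paper we give such a scheme for all $\alpha\ge\frac{\pi}{2}$. We take from~\cite{AGP} the idea of a small connected hub that can serve any number of other points. Instead of building the whole network around one hub, we use many hubs to repair an optimal network after cutting it apart.

Let us make these notions precise. Wedges and disks are closed, and $B(x,R)$ is the disk of radius $R$ about $x$. An \emph{$\alpha$-tree} is a straight-line tree, possibly with crossings, in which the edges at each vertex $v$ lie in a wedge $W_v$ of angle $\alpha$ and apex $v$. We write $|H|$ for the total length of a graph or a multiset of segments $H$. An edge \emph{leaves} a set if exactly one of its endpoints is in the set. A graph on $P$ has \emph{width} at most $r$ if $P$ can be split recursively by axis-parallel lines, down to single points, so that every set that arises is left by at most $r$ edges.

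\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an integer $r$ with the following property. Let $\frac{\pi}{2}\le\alpha\le2\pi$ and let $P$ be a set of $n$ points in the plane. For every spanning $\alpha$-tree $T$ of $P$ there is a spanning $\alpha$-tree of width at most $r$ and length at most $(1+\eps)|T|$. Consequently, a $(1+\eps)$-approximation of the $\alpha$-MST can be computed deterministically in time $n^{O(r)}$.
\end{theorem}

We work in the real RAM model and make no assumption of general position. The angle constraint is met exactly. This is what prevents a direct use of the schemes of Arora~\cite{Arora} and Mitchell~\cite{Mitchell}: their rerouting changes the directions of edges, and a wedge may have no room to spare.

We get around this difficulty with the ``Rear-View Lemma''. Think of a driver who visits a list of stops and looks in the mirror on arriving at each. If the route is very long for the area it serves, then at some stop the mirror shows many stops that are yet to come.

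Formally, a multiset of segments is \emph{$a$-sparse} if for every disk, of any radius $R$, the segments $e$ with an endpoint in the disk satisfy $\sum\min(|e|,R)\le aR$. A single segment is $1$-sparse, and the parameters add up under unions. An $\alpha$-tree $S$ is \emph{flexible from} its vertex $o$ if there are a vertex $z$ and a set $G$ of $17$ vertices, none of them on the path from $o$ to $z$, such that either
\begin{itemize}
\item $z=o$ and $G\subset W_o$, or
\item $z\ne o$ and some wedge of angle $\alpha$ and apex $z$ contains both $G$ and the predecessor of $z$ on that path.
\end{itemize}

\begin{lemma}[Rear-View Lemma]\label{lem:rear}
There are absolute constants $\ell$ and $a_0$ such that for $\alpha\ge\frac{\pi}{2}$ an $\alpha$-tree $S$ is flexible from $o$ in each of the following cases:
\begin{enumerate}
\item $S$ has at least $\ell$ leaves other than $o$;
\item $S$ is a path that starts at $o$ and is not $a_0$-sparse.
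\end{enumerate}
\end{lemma}

The next section derives Theorem~\ref{thm:main} from the lemma. The lemma itself, with $\ell=404$, is proved in Section~\ref{sec:rear}.

\section{Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:rear}}

\paragraph{The algorithm.}
The second assertion follows from the first by dynamic programming, as in~\cite{Arora,Mitchell}. There are $O(n^4)$ intersections $X$ of $P$ with axis-parallel rectangles. A state consists of such a set $X\ne P$, a set $F$ of at most $r$ edges leaving $X$, and a partition of $F$. For each state we compute a shortest set $E$ of edges inside $X$ such that $E\cup F$ obeys the angle constraint at all points of $X$, every component of $(X,E)$ meets an edge of $F$, and these components induce the given partition. For $X=P$ we take $F=\emptyset$ and ask instead that $(P,E)$ be connected.

Single points are checked directly. For a larger $X$ we try all splits by a line and all pairs of states that agree on the edges between the two sides. In time $n^{O(r)}$ we obtain a shortest connected graph of width at most $r$ that obeys the angle constraints, and we output a spanning tree of it.

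\paragraph{Hubs and scaffolds.}
We turn to the first assertion. Fix $T$. We may assume $n\ge17$, since otherwise $T$ has width at most $16$. Let $0<\theta\le\frac12$ be small. Constants in $O(\cdot)$ are absolute, whereas \emph{bounded} means bounded by a function of $\theta$ alone.

A \emph{hub} consists of four points with right-angle wedges that cover the plane, such that the links between these points form a connected graph. Aschner, Katz, and Morgenstern~\cite{AKM} showed that any four points can be made into a hub. We need only a weaker statement, in which a pair of extreme points plays the role of the two touching points of~\cite{AGP}.

\begin{claim}\label{cl:hub}
Among any five points there are four that can be made into a hub.
\end{claim}

\begin{proof}
Let $a,b$ be a farthest pair, with $ab$ horizontal and $a$ on the left. All the points lie in the vertical strip between $a$ and $b$. Two others, $c$ and $d$, lie in the same closed half-plane of $ab$, say the upper one, with $c$ not to the right of $d$. Give $a,b,c,d$ their north-east, north-west, south-east, and south-west quadrants, respectively. The first two cover the upper half-plane, the last two cover the lower one, and $da$, $ab$, $bc$ are links.
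\end{proof}

We shall gradually replace a small part of $T$ by a network with no angle constraints, and turn this network into hubs at the very end. A \emph{scaffold} consists of the following.
\begin{itemize}
\item Edge-disjoint subtrees of $T$, called \emph{pieces}. A piece may be a single vertex. A point of $P$ is \emph{free} if it is a vertex of no piece, and \emph{shared} if it is a vertex of several. Each point $v$ that is not free has a wedge $W_v$ of angle $\alpha$ containing all edges of pieces at $v$.
\item Pairwise disjoint sets of $17$ free points, called \emph{groups}.
\item \emph{Tethers}. A tether of a piece $K$ consists of the $17$ segments from a vertex $z$ of $K$ to the points of a group $G\subset W_z$. Several tethers may use the same group.
\item A finite multiset $N$ of segments, the \emph{net}, which covers all the free points and contains a separate copy of every tether.
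\end{itemize}
Form a graph whose nodes are the pieces and the connected components of $\bigcup N$, in which each tether joins its piece to the component that contains it. We require this graph to be connected.

The \emph{segments} of a piece are its edges and the segments of its tethers. Their endpoints are its \emph{points}, and the diameter of this set of points is its \emph{size}. The segments of all pieces have total length at most $|T|+|N|$.

We start with the single piece $T$ and an empty net. Two operations will be used repeatedly, and both take scaffolds to scaffolds.

To \emph{dissolve} a piece, discard it and its tethers, leaving their copies in $N$, and add to $N$ a connected set of segments that covers its vertices. Unless we say otherwise, we add its edges.

To \emph{prune}, we need a subtree $S$ of a piece that is flexible from $o$, meets the rest of the piece only at $o$, and has no shared or tethered vertex except possibly $o$. Take $z$ and $G$ from the definition of flexibility. Add the edges of $S$ to $N$, and keep of $S$ in the piece only the path from $o$ to $z$. Declare $G$ a group, turn $W_z$ as required if $z\ne o$, and tether $z$ to $G$. The net grows by at most $18|S|$.

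\paragraph{Step 1: Making the pieces simple.}
A vertex is \emph{plain} if it has degree two in its piece and is neither shared nor tethered. Partition the segments of a piece into \emph{strands}: each maximal path of plain vertices that has an edge is a \emph{plain strand}, and each remaining segment is a strand by itself.

\begin{claim}\label{cl:simple}
For some bounded $a\ge1$ there is a scaffold with $|N|=O(\theta|T|)$ in which every piece has at most $a$ leaves, at most $a$ strands, and an $a$-sparse multiset of segments.
\end{claim}

\begin{proof}
Put $k=\lceil1/\theta\rceil$. We first limit the branching, by a variant of the decomposition of Borchers and Du~\cite{BD}.

Root $T$ anywhere. A \emph{subtree at $v$} is an edge from $v$ to a child, together with everything below it. It is \emph{light} if it has fewer than $\ell$ childless vertices, and \emph{heavy} otherwise. If the light subtrees at $v$ have at least $\ell$ childless vertices in all, distribute them among \emph{bushes} having between $\ell$ and $3\ell$ each. Every bush is flexible from $v$ by Lemma~\ref{lem:rear}. The \emph{branches} of $v$ are its bushes and its heavy subtrees, and $v$ is a \emph{fork} if it has at least two branches. Note that the first edge of a heavy subtree ends at a vertex that has a branch.

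At a fork with fewer than $2k$ branches, all the branches form one \emph{batch}. At any other fork, divide them into batches of $k$ to $2k-1$ branches. Choose a \emph{leader} in every batch, uniformly and independently. The leader of the first batch of a fork is its \emph{preferred} branch. The \emph{descent} of a branch starts into that branch, takes the preferred branch at each later fork and the only branch at each other vertex, and ends with an entire bush.

Choose a random residue modulo $k$, and \emph{mark} the forks whose number of fork ancestors has this residue. Let $U$ consist of the marked forks and of all forks on the descents of their preferred branches. Color \emph{red} all branches of forks in $U$, and all leaders at forks with several batches. Add the union of the descents of the red branches to $N$, and do the following.
\begin{itemize}
\item At each $v\in U$, delete the first edge of every non-preferred heavy branch, and delete every non-preferred bush (but not $v$).
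\item At each fork $v\notin U$, split off every batch except the first as a separate piece, sharing $v$.
\item Prune every remaining bush that ends the descent of a red branch.
\end{itemize}
A preferred branch is never separated from its fork. Hence, whenever two pieces are separated at $v$, each contains the pruned bush at the end of a red descent from $v$. Both are thus tethered to the component of the net that contains $v$, and we have a scaffold.

Let $e$ be an edge that can lie on a descent. Let $v_1,v_2,\ldots$ be the forks above it, from the bottom up, and let $\beta_j$ be the branch of $v_j$ containing $e$. Then $e$ is on the descent of $\beta_j$ only if $\beta_1,\ldots,\beta_{j-1}$ are preferred. If $\beta_j$ is red, then either it leads a batch of at least $k$ branches, or for some $h\ge j$ the fork $v_h$ is marked and $\beta_{j+1},\ldots,\beta_h$ are preferred. A branch is preferred with probability at most $\frac12$. So $e$ is added to $N$ with probability at most
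\[
\frac1k\sum_{j\ge1}2^{1-j}+\frac1k\sum_{h\ge1}h\,2^{1-h}=\frac6k .
\]
We fix an outcome in which $|N|=O(\theta|T|)$, tethers included.

Within a piece, every fork retains fewer than $2k$ branches, and from a marked fork downwards every fork retains just one. Therefore only a bounded number of forks retain two or more branches in a given piece, and its shared vertices are among them. It follows that the piece consists of a bounded number of downward paths, a bounded number of (possibly pruned) bushes at their ends, and light subtrees with fewer than $\ell$ leaves in all at each vertex of the paths. No interior vertex of these paths, and nothing hanging from one, is shared or tethered.

Next we describe how to split a piece along a path $\Pi$. A \emph{stretch} is a subpath that avoids the ends of $\Pi$, together with everything that hangs from it off $\Pi$. Let $S_1,\ldots,S_h$ be disjoint stretches, each joined to the next by one edge. Assume that they have no shared or tethered vertices and that each is flexible from both ends of its subpath. To split at $j<h$, move the edge between $S_j$ and $S_{j+1}$ to the net, and prune these two stretches from their outer ends. Both new tethers lie in one component of the net, so we still have a scaffold. Do this for all $j$ in the cheapest residue class modulo $k$. The net grows by $O(\theta)$ times the length of the stretches and the edges between them, and each resulting piece meets at most $k$ of the stretches.

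Apply this first to each of the downward paths above. Cut its interior greedily into stretches with between $\ell$ and $2\ell$ hanging leaves, and a remainder with fewer than $\ell$. The stretches are flexible by Lemma~\ref{lem:rear}. Afterwards each piece has a bounded number of leaves, tethers, and shared vertices, and hence of strands.

Apply it again to each maximal path with a plain interior. This time cut the interior greedily into minimal subpaths that are not $a_0$-sparse, and an $a_0$-sparse remainder. These subpaths are flexible by Lemma~\ref{lem:rear}, and $(a_0+1)$-sparse by minimality. The numbers of leaves and strands stay bounded. The segments of a piece now form a union of a bounded number of $(a_0+1)$-sparse sets.
\end{proof}

\paragraph{Step 2: Thinning out the pieces.}
Many large pieces may still pass through the same place. We cut them there, and sacrifice a few to provide groups for the others.

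\begin{claim}\label{cl:thin}
For some bounded $A$ and $q$ there is a scaffold with $|N|=O(\theta|T|)$ in which the segments of every piece are $A$-sparse, and every disk, of any radius $R$, contains points of at most $q$ pieces of size at least $R$.
\end{claim}

\begin{proof}
We start from Claim~\ref{cl:simple}, and throughout this proof ``plain'' refers to that scaffold. Put $b=40a^2$. We first observe:

\medskip\noindent
$(*)$ \emph{If a path in a piece starts at $p$, has edges of length at most $t$, and has length at least $bt$, then it has a vertex $z$, within length $bt$ of $p$ along the path, such that $|pz|\ge5t$ and a right-angle wedge at $z$ contains $B(p,3t)$ and the predecessor of $z$.}

\medskip
Indeed, take the longest initial subpath of length at most $bt$. Its length exceeds $(b-1)t$. Suppose that each of its edges $yz$, with unit direction $u$, has $\ip{z-p}{u}<5t$. Then $|pz|^2-|py|^2<10t|yz|$ for each edge, so the subpath lies in $B(p,20at)$. By sparsity its length is at most $20a^2t=bt/2$, a contradiction. Thus $\ip{z-p}{u}\ge5t$ for some edge $yz$. As seen from $z$, the disk $B(p,3t)$ subtends an acute angle, and each of its points makes an acute angle with $y$. This proves $(*)$.

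\medskip\noindent\emph{Gates.}
Let $M=\lceil3b/\theta\rceil$. Choose $m$ so that $m$ independent trials of success probability $\theta$ have fewer than $17$ successes with probability at most $\theta/a$. A disk is \emph{popular} if it contains plain vertices of at least $m$ pieces. For $t=2^i$, $i\in\mathbb Z$, call a subpath of a plain strand a \emph{$t$-path} if its edges have length at most $t$ and $B(v,t)$ is popular for all its vertices $v$. A \emph{gate of scale $t$} is a $t$-path of length between $Mt$ and $(M+1)t$. Choose a maximal family of vertex-disjoint gates greedily, in order of increasing scale.

In each chosen gate take an initial subpath, from $p$ to $p'$, with length in $(2bt,(2b+1)t]$. Apply $(*)$ from both its ends to get $z$ and $z'$. They are distinct, and the order along the path is $p,z,z',p'$. Move the path between $z$ and $z'$ to the net. Assign the popular disks $B(p,t)$ and $B(p',t)$ to the new leaves $z$ and $z'$. The pieces fall into \emph{parts}, each with at most $a$ leaves. With $M'=4(M+1)$ we have:

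\medskip\noindent
$(**)$ \emph{Every $t$-path contained in a part is shorter than $M't$.}

\medskip
Otherwise the path contains a gate of scale $t$ with length at least $(M+1)t$ to spare on each side. This gate meets a chosen gate of scale at most $t$. The chosen gate then lies entirely in the path, although one of its edges was removed.

Now \emph{select} each of the original pieces independently with probability $\theta$. An assigned disk is \emph{good} if it contains $17$ plain vertices of selected pieces. Dissolve all parts of selected pieces, and all parts having a new leaf whose disk is not good. A part is dissolved with probability at most $2\theta$, so we fix an outcome in which this costs at most $2\theta|T|$.

Choose a maximal disjoint family of good disks greedily, in order of increasing radius. In each of them form a group from $17$ plain vertices of selected pieces; these points have just become free. For every good disk $B(p,t)$ there is now a group in $B(p,3t)$. By $(*)$ we can turn the wedge of each surviving new leaf $z$ and tether it to such a group, using segments of length at most $2|pz|\le2bt$. The removed path and the tethers of a gate cost $O(bt)$, which is $O(\theta)$ times its length. Each end of a removed path is either tethered or lies on a dissolved part. We therefore have a scaffold with $|N|=O(\theta|T|)$ whose pieces are the surviving parts.

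Let $A=18a$. The segments of a part are $A$-sparse. They fall into at most $A$ strands, by which we now mean its portions of the old strands and its new tether segments.

\medskip\noindent\emph{Crowded cells.}
The \emph{level} of a part of size $s$ is the power of two $L$ with $L/2<s\le L$. The total length of its segments is between $L/2$ and $AL$. Assign the part to a cell of the square grid of side $L$ that contains one of its points. For a cell $Q$ of side $L$, let $B_Q$ and $B'_Q$ be the disks of radii $4L$ and $5L$ about its center. Call $Q$ \emph{crowded} if more than $q$ parts of level at least $L$ have a point in $B_Q$.

We dissolve all parts assigned to crowded cells. This gives the desired property. Indeed, among the remaining parts of size at least $R$ with a point in a disk of radius $R$, take one of least level. The disk lies in $B_Q$ for its cell $Q$, and $Q$ is not crowded. It remains to choose $q$ and to carry out this dissolution cheaply.

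Fix a power of two $\tau$ so small that
\[
AM'\tau\le\tfrac14\qquad\text{and}\qquad 4A(M'+2)\le\theta\log_2(1/\tau).
\]
A part of level at least $L$ is \emph{exceptional} for a cell $Q$ of side $L$ if it has a plain vertex $v\in B'_Q$ for which $B(v,\tau L)$ is not popular. Covering $B'_Q$ by sets of diameter $\tau L$ shows that such vertices come from $O(m/\tau^2)$ original pieces. Each of these pieces has $O(a)$ exceptional parts. For at most $a$ of its parts carry old tethers. The size of any other part is at most five times the diameter of its vertex set, since new tether segments have length at most $2|pz|$. Such a part, if exceptional, has a path leading from $v$ to distance more than $L/20$. It thus contributes at least $L/20$ to the sparsity sum of the piece in the disk of radius $6L$ about the center of $Q$. In all, at most $q_1=O(am/\tau^2)$ parts are exceptional for $Q$. We take $q\ge2q_1$.

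Consider a non-exceptional part of level at least $L$ with a point $x\in B_Q$. It has a segment longer than $\tau L$ with an endpoint in $B'_Q$. To see this, regard its tether segments as pendant edges of a tree, and follow a path in this tree from $x$ until the distance from $x$ first exceeds $L/4$. If all the segments used had length at most $\tau L$, the path would lie in $B'_Q$, and by $(**)$ its length would be at most $AM'\tau L\le L/4$.

So every crowded cell has at least $q/2$ such segments. A segment $e$ is counted by $O(1)$ cells of each side $L<|e|/\tau$. Writing $L_Q$ for the side of $Q$, we get
\begin{equation}\label{eq:crowded}
\sum_{Q\text{ crowded}}L_Q=O\!\left(\frac{|T|}{q\tau}\right).
\end{equation}

For each crowded cell $Q$ of side $L$, lay a connected grid of mesh $\tau L$ over $B_Q$, and dissolve the exceptional parts assigned to $Q$ in the usual way. This costs $O(1/\tau+q_1A)L$. By~\eqref{eq:crowded}, the total is at most $\theta|T|$ if $q$ is large enough.

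Let $K$ be any other part assigned to $Q$; its points lie in $B_Q$. Let $\nu(t)$ be the number of its segments longer than $t$. Summing over all powers of two $t\le L$ gives $\sum(A+\nu(t))t\le4AL$. Hence some power of two $t\in[\tau L,L]$ satisfies
\[
(A+\nu(t))\,t\le\frac{4AL}{\log_2(1/\tau)} .
\]
The segments of length at most $t$ form at most $A+\nu(t)$ subpaths of strands, each of length at most $M't$ by $(**)$. Add them to the net, and join both ends of every longer segment of $K$ to the grid. Together with the grid, if it is used, this is a connected set covering the vertices of $K$. We have dissolved $K$ at an extra cost of at most $(M'+2)(A+\nu(t))t\le\theta L$, and these costs add up to $O(\theta|T|)$. Grids that are never used are omitted from the net.
\end{proof}

\paragraph{Step 3: Cutting the plane.}
Here we combine the random dissection and the patching of Arora~\cite{Arora} with the removal of ``badly cut'' objects, an idea used for clustering in~\cite{CFS}.

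\begin{claim}\label{cl:cut}
There are a scaffold, a recursive dissection of a square into axis-parallel rectangles with at most one point of $P$ in each final rectangle, and vertex-disjoint paths whose vertices are exactly the free points, such that:
\begin{enumerate}
\item the free points of each component of the net lie on one path;
\item the net and the paths have total length $O(\theta|T|)$;
\item every rectangle of the dissection, final or not, is left by a bounded number of segments of pieces and edges of paths.
\end{enumerate}
\end{claim}

\begin{proof}
Start from Claim~\ref{cl:thin}, and let $\Sigma$ be the union of the edges of $T$ and the segments of $N$. Take a square with $\Sigma$ in its interior. As long as a rectangle $V$ contains two points of $P$, cut it perpendicularly to a longest side, of length $R=R_V$, somewhere in the middle third. All aspect ratios stay at most $3$, and $R$ shrinks by a factor of at least $3/2$ in every two cuts. So along a chain of nested rectangles, for every $x>0$,
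\begin{equation}\label{eq:chain}
\sum_{R_V\ge x}\frac1{R_V}\le\frac6x .
\end{equation}

The position of the cut is chosen as follows. Only $O(q/\theta^2)$ pieces of size greater than $\theta R$ have a point in $V$. Their segments with both ends in $V$ have total length $O(AqR/\theta^2)$. Hence, for a bounded $r_0$, the positions at which the cut crosses at most $r_0$ of these segments have measure at least $R/6$. Choose uniformly among them. The density is at most $6/R$, and almost surely the cuts avoid all endpoints and crossings of the segments.

A piece of size $s$ is \emph{badly cut} if the first cut that separates its points belongs to a rectangle with $R\ge s/\theta$. A rectangle containing all its points separates them with conditional probability at most $6s/R$. By~\eqref{eq:chain}, the piece is badly cut with probability at most $36\theta$. We dissolve the badly cut pieces, at expected cost $O(\theta|T|)$. The net remains inside $\Sigma$.

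A \emph{short gap} on the cut of $V$ is an interval of length at most $\theta R_V$ between consecutive points of $\Sigma$ on that cut. Let $I$ range over the intervals between consecutive points of $\Sigma$ on the vertical line at abscissa $x$. The expected total length of the short gaps on vertical cuts is at most
\[
\mathbb E\int\sum_I\ \sum_{V\supset I,\ R_V\ge|I|/\theta}\frac{6|I|}{R_V}\,\mathrm dx
\ \le\ 36\theta\int\sum_I1\,\mathrm dx\ \le\ 36\theta|\Sigma| ,
\]
again by~\eqref{eq:chain}. The same holds for horizontal cuts. Fix an outcome in which the net and the short gaps have total length $O(\theta|T|)$.

Consider a rectangle $V$. The cut of an ancestor of $V$ either contains a side of $V$ or is at distance at least $R_V/3$ from $V$. This is because only a later parallel cut can separate $V$ from it, and that cut is made in a middle third. By Claim~\ref{cl:thin}, $O(Aq)$ segments of length at least $R_V/3$ leave $V$. The ends of a shorter segment leaving $V$ were separated by one of the at most four cuts containing a side of $V$. Since no badly cut piece remains, there are at most $4r_0$ such segments.

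To construct the paths, view $\bigcup N$ as a plane graph $\Gamma$ that has the free points among its vertices. Process the cuts from the top down. When $V$ is cut, sever each of its edges that crosses the cut, giving one copy of the crossing point to each of the two new rectangles. The short gaps link the points of $\Sigma$ on the cut into at most $1/\theta+1$ runs. For each run containing severed points, join their copies in order by a path on each side of the cut, and join these two paths by one edge of length zero. The new paths lie along sides of rectangles, so a later cut can cross them only at its own two endpoints. Each such crossing is mended by its own edge of length zero.

Connected vertices remain connected, and $\Gamma$ grows by at most twice the length of the short gaps. The only edges from vertices given to a rectangle to other vertices are edges of length zero on the cuts containing its sides. There are at most $4(1/\theta+3)$ of them. Now walk around a spanning tree of each component of $\Gamma$ and list the free points in the order of first visit. Compared with $\Gamma$, the resulting paths have at most twice the length and at most twice as many edges leaving each rectangle.
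\end{proof}

\paragraph{Step 4: Installing the hubs.}
Take the scaffold and the paths of Claim~\ref{cl:cut}, and discard the groups used by no tether. Each remaining group lies in one component of the net, and so on one path. Keep one of its points on the path as a \emph{representative}, and skip the other sixteen. Skipping increases neither the length nor the number of edges leaving a rectangle. Let $J$ consist of the shortened paths and of the stars joining each representative to the rest of its group. Each edge of a star is a shortcut of two segments of a fixed tether of that group. Hence $|J|=O(\theta|T|)$, and every rectangle is left by a bounded number of edges of $J$.

On each path, cut every maximal run of non-representatives into new groups of $17$ consecutive points and fewer than $17$ leftover points. Every path now has a group. Indeed, if a path has no representative, then by the connectivity of the scaffold there are no pieces, and the path contains all $n\ge17$ points.

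Let $G_1,G_2,\ldots$ be the groups in their order along a path. Form a hub in $G_1$ by Claim~\ref{cl:hub}. Suppose that $G_i$ has its hub. One of its four wedges, with apex $x$, contains five points of $G_{i+1}$, and we form the next hub among these five. Some wedge of the new hub covers $x$, so we can link the two hubs. Every other free point turns to a point that covers it in the hub of its own group or, if it is a leftover point, of the nearest group along the path. Finally, replace each tether from $z$ to $G$ by the edge from $z$ to a point of the hub of $G$ that covers $z$. This edge is allowed because $G\subset W_z$.

Together with the edges of the pieces we have a graph on $P$ that obeys all the angle constraints. It is connected because the scaffold is. Each new edge between free points joins two points that are $O(1)$ steps apart in $J$. As $J$ has degree at most $18$, each edge of $J$ lies on $O(1)$ of these connecting paths. The graph therefore has length at most $|T|+O(\theta|T|)$ and bounded width, and so does any spanning tree of it. Taking $\theta$ to be a small enough constant multiple of $\min(\eps,1)$ completes the proof of Theorem~\ref{thm:main}. \qed

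\section{Proof of the ``Rear-View Lemma''}\label{sec:rear}

Root $S$ at $o$ and suppose that it is not flexible from $o$. For a vertex $z$ with parent $y$, let
\[
H(z)=\{x:\ip{x-z}{z-y}\le0\}
\]
be the half-plane behind $z$. It is the union of two right-angle wedges at $z$, each containing $y$. Each of the two therefore contains at most $16$ vertices off the path from $o$ to $z$.

\medskip\noindent{\bf Case 1:} $S$ has at least $404$ leaves other than $o$.
The children of $o$ lie in $W_o$, so there are at most $16$ of them. Thus there is a set $C$ of $388$ leaves, other than $o$, whose parent is not $o$.

Let $c\in C$ have parent $p$ and grandparent $g$. The line $pc$ and its perpendicular at $c$ define four quadrants, two of which form $H(c)$. Of the other two, let $Q$ be the one on the same side of the line $pc$ as $g$, or either one if $g$ is on the line. The translate of $Q$ with apex $p$ contains $Q$. Together with $g$ it spans an angle of $\max(\measuredangle gpc,\frac{\pi}{2})\le\alpha$ at $p$. Taking $z=p$ in the definition of flexibility, we see that $Q$ also contains at most $16$ other points of $C$.

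So all but at most $48$ of the other points of $C$ lie in the interior of the fourth quadrant. Join $c$ to the exceptions. The resulting graph on $C$ has average degree at most $96$, and by Tur\'an's theorem it has an independent set of $388/97=4$ points. All the angles determined by these four points are acute, which is impossible in the plane.

\medskip\noindent{\bf Case 2:} $S$ is a path $o=v_0,v_1,v_2,\ldots$, with edges $e_i=v_iv_{i+1}$.
We show that $S$ is $a_0$-sparse for an absolute $a_0$. As in the first proof of the Ice-Cream Lemma of~\cite{AGP}, we measure length through projections in varying directions. The closest precedent is the length bound for self-contracted curves~\cite{MP,DDDL}. We adapt that argument to allow exceptional vertices at every step.

The centerpoint theorem~\cite{Rado} states that the convex hull of any $h$ points in the plane contains a point $y$ such that every closed half-plane containing $y$ contains at least $h/3$ of the points. Let $y$ be a centerpoint of $97$ vertices with indices greater than $j$. For $1\le i\le j$ the half-plane $H(v_i)$ contains at most $32$ of them, so $y\notin H(v_i)$. Hence
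\begin{equation}\label{eq:approach}
|v_0y|>|v_1y|>\dots>|v_jy| .
\end{equation}

Fix twelve equally spaced unit vectors.

\begin{claim}\label{cl:direction}
For every edge $e_i$, one of the twelve vectors, $u_i$, satisfies $\ip{v_j-v_i}{u_i}>|e_i|/4$ for all but at most $2360$ indices $j>i$.
\end{claim}

\begin{proof}
Divide the plane, with $v_i$ removed, into $24$ half-open sectors of angle $\frac{\pi}{12}$ at $v_i$. A sector is \emph{rich} if it contains at least $98$ vertices that come after $v_i$. Take two rich sectors. Let $v_j$ and $v_{j'}$ be the $98$th vertices from the end in the first and the second, where $j<j'$. Let $y$ be a centerpoint of the last $97$ vertices in the second sector. Then $y$ is in that sector, and $|v_jy|<|v_iy|$ by~\eqref{eq:approach}. The angle $\measuredangle v_jv_iy$ is therefore acute.

It follows that any two directions in rich sectors differ by less than $\frac{\pi}{2}+\frac{2\pi}{12}=\frac{2\pi}{3}$. Such a set of directions lies in an arc of length $\frac{2\pi}{3}$. Let $u_i$ be the vector closest to the middle of this arc, or any of the twelve if no sector is rich. It makes an angle of at most $\frac{5\pi}{12}$ with every direction in a rich sector, and $\cos\frac{5\pi}{12}>\frac14$.

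At most $24\cdot97$ later vertices lie outside the rich sectors. Also $|v_iv_j|\ge|e_i|$ for all $j>i$, except possibly for the at most $32$ vertices after $v_{i+1}$ that lie in $H(v_{i+1})$. This leaves at most $2360$ exceptions.
\end{proof}

Fix a disk $B(x,R)$ and one of the twelve vectors $u$. To each $i$ with $v_i\in B(x,R)$ and $u_i=u$ attach the interval of length $\min(|e_i|,R)/4$ whose left end is $\ip{v_i}{u}$. All these intervals lie in a range of length $3R$. No point belongs to more than $2361$ of them, by Claim~\ref{cl:direction} applied to the least index involved. Summing over $u$, we obtain, with $c=144\cdot2361$,
\begin{equation}\label{eq:starts}
\sum_{v_i\in B(x,R)}\min(|e_i|,R)\le cR .
\end{equation}

Finally, consider all edges with an endpoint in $B(x,R)$. Those that start in $B(x,2R)$ contribute at most $2cR$ to the sparsity sum, by~\eqref{eq:starts} for the radius $2R$. The others enter $B(x,R)$ from outside $B(x,2R)$. Between two successive such edges the path travels from $B(x,R)$ out of $B(x,2R)$, and this uses at least $R$ of the sum~\eqref{eq:starts} for the radius $2R$. So there are at most $2c+1$ of them, and $S$ is $a_0$-sparse with $a_0=4c+1$. \qed

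\paragraph{Remarks.}
The proof never uses that the antennas have equal angles. Theorem~\ref{thm:main} holds, with the same $r$, when each point has its own angle of at least $\frac{\pi}{2}$. The value of $r$ grows very quickly as $\eps$ decreases, and we do not know whether a running time of the form $f(\eps)n^{O(1)}$ is possible.

Our result does not cover $\frac{\pi}{3}\le\alpha<\frac{\pi}{2}$. In that range a connected hub covering the plane need not exist, and the $\alpha$-MST can be $\Omega(n)$ times longer than the minimum spanning tree (see~\cite{AKM,AsK}). The net can then no longer be realized at the cost of a constant factor, and we leave the approximability for these angles open.

\begin{thebibliography}{99}

\bibitem{AGP} E.~Ackerman, T.~Gelander, and R.~Pinchasi, Ice-creams and wedge graphs, \emph{Comput. Geom.} 46 (2013), 213--218. arXiv:1106.0855.

\bibitem{Arora} S.~Arora, Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems, \emph{J. ACM} 45 (1998), 753--782.

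\bibitem{AK} R.~Aschner and M.~J.~Katz, Bounded-angle spanning tree: modeling networks with angular constraints, \emph{Proc. ICALP 2014}. arXiv:1402.6096.

\bibitem{AKM} R.~Aschner, M.~J.~Katz, and G.~Morgenstern, Symmetric connectivity with directional antennas, \emph{Comput. Geom.} 46 (2013). arXiv:1108.0492.

\bibitem{AsK} S.~Ashur and M.~J.~Katz, A 4-approximation of the $\frac{2\pi}{3}$-MST, arXiv:2010.11571.

\bibitem{BBLM} A.~Biniaz, P.~Bose, A.~Lubiw, and A.~Maheshwari, Bounded-angle minimum spanning trees, \emph{Proc. SWAT 2020}.

\bibitem{BDM} A.~Biniaz, M.~Daliri, and A.~H.~Moradpour, A 10-approximation of the $\frac{\pi}{2}$-MST, \emph{Proc. STACS 2022}, 13:1--13:15.

\bibitem{BD} A.~Borchers and D.-Z.~Du, The $k$-Steiner ratio in graphs, \emph{SIAM J. Comput.} 26 (1997).

\bibitem{CKLR} P.~Carmi, M.~J.~Katz, Z.~Lotker, and A.~Ros\'en, Connectivity guarantees for wireless networks with directional antennas, \emph{Comput. Geom.} 44 (2011), 477--485.

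\bibitem{CFS} V.~Cohen-Addad, A.~E.~Feldmann, and D.~Saulpic, Near-linear time approximation schemes for clustering in doubling metrics, arXiv:1812.08664.

\bibitem{DDDL} A.~Daniilidis, G.~David, E.~Durand-Cartagena, and A.~Lemenant, Rectifiability of self-contracted curves in the Euclidean space and applications, arXiv:1211.3227.

\bibitem{MP} P.~Manselli and C.~Pucci, Maximum length of steepest descent curves for quasi-convex functions, \emph{Geom. Dedicata} 38 (1991).

\bibitem{Mitchell} J.~S.~B.~Mitchell, Guillotine subdivisions approximate polygonal subdivisions: a simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems, \emph{SIAM J. Comput.} 28 (1999).

\bibitem{Rado} R.~Rado, A theorem on general measure, \emph{J. London Math. Soc.} 21 (1946).

\end{thebibliography}

\end{document}
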